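\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{The Berge--F\"uredi--Meyniel conjecture for hypergraphs with small edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Berge--F\"uredi--Meyniel conjecture (from the 1980s) asserts that a linear hypergraph whose closed neighbourhoods have at most $k$ vertices has chromatic index at most $k$. It contains both Vizing's theorem and the Erd\H os--Faber--Lov\'asz conjecture. We prove it for every large $k$, provided that the edges have size at most $k^c$ and there are at most $\exp(k^c)$ vertices, where $c>0$ is an absolute constant. We also obtain a new sufficient condition for a sparse graph to be of class~1.
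\end{abstract}
\maketitle

\section{Introduction}

Vizing's theorem~\cite{V64} determines the chromatic index of a graph to within one. For hypergraphs, the nibble method gives asymptotic analogues in great generality~\cite{PS,K96a}, but exact bounds are rare. One reason is that Vizing's argument exchanges two colours along a path, and a single edge of size three is enough to make such a path branch. In this paper we prove an exact extension of Vizing's theorem to \emph{linear} hypergraphs, that is, those in which no two edges share more than one vertex.

\subsection{The Berge--F\"uredi--Meyniel conjecture}

The \emph{chromatic index} $\chi'(\cH)$ of a hypergraph $\cH$ is the least number of matchings into which its edges can be partitioned. Berge~\cite{B}, F\"uredi~\cite{F} and Meyniel (unpublished) conjectured that every linear hypergraph satisfies
\begin{equation}\label{eq:BFM}
\chi'(\cH)\le \max_{v\in V(\cH)}\Big|\bigcup_{e\ni v}e\Big|.
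\end{equation}
For graphs this is Vizing's theorem. If the right side is replaced by the number $n$ of vertices, it becomes the Erd\H os--Faber--Lov\'asz (EFL) conjecture. The latter was proved asymptotically by Kahn~\cite{K92}, and for all large $n$ by Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{EFL}, who highlight \eqref{eq:BFM} as a natural generalisation.

Much less is known about \eqref{eq:BFM}. F\"uredi~\cite{F} proved it for intersecting hypergraphs. Bretto, Faisant and Hennecart~\cite{BFH1,BFH2} proved it under various conditions on the smallest edge size or the maximum degree, for instance when all edges have size at least $\sqrt n$. For bounded edge sizes it holds asymptotically by~\cite{PS,K96a}; see~\cite{MR} for an explicit error term. These nibble bounds give \eqref{eq:BFM} itself when all degrees are well below its right side. They do not reach the case in which some vertices lie almost only in edges of size two. We know of no earlier proof of \eqref{eq:BFM} even when all edges have size two or three and the right side is $n/2$. See~\cite{survey} for more background.

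\subsection{Main results}

We prove the conjecture for hypergraphs with small edges, with the number of vertices allowed to be far larger than the number of colours.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for every sufficiently large integer $k$. Let $\cH$ be a linear hypergraph with at most $\exp(k^c)$ vertices whose edges have size at most $k^c$. If $|\bigcup_{e\ni v}e|\le k$ for every vertex $v$, then $\chi'(\cH)\le k$.
\end{theorem}

In particular, \eqref{eq:BFM} holds for all large $n$-vertex linear hypergraphs of bounded edge size for which its right side is at least $(\log n)^{1/c}$. The bound is attained by $K_k$ for odd $k$. It is also attained if a clique of $K_k$ is replaced by a single edge $e$ with $k-|e|$ odd.

The proof needs a result about graphs which seems to be of independent interest. Here $c$ is the same constant as above.

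\begin{theorem}\label{thm:class1}
For every $\eps>0$ there is $\kappa>0$ such that the following holds for every sufficiently large integer $k$. Let $G$ be a graph with at most $\exp(k^{2c})$ vertices and maximum degree at most $k$. Suppose that any two vertices have at most $\kappa k$ common neighbours, and that every vertex has at most $(1-\eps)k$ neighbours of degree $k$. Then $\chi'(G)\le k$.
\end{theorem}

The classical criteria of this kind require the vertices of maximum degree to induce a forest~\cite{Fo} or a graph of maximum degree two~\cite{CCJS}. The results on the overfull conjecture in~\cite{GKO,CMS,CFS} concern dense graphs. In Theorem~\ref{thm:class1} the graph may be very sparse, and almost all of its vertices may have maximum degree.

\subsection{Related results and open problems}

Theorem~\ref{thm:main} does not settle the whole conjecture. It extends the small-edge case of the theorem of~\cite{EFL} from $n=k$ to $n\le\exp(k^c)$, but it says nothing about large edges, such as the lines of a projective plane. The bound on $n$ is needed to maintain concentration estimates at all vertices simultaneously. It would be very interesting to remove either restriction.

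\section{Overview}

We call edges of size at least three \emph{hyperedges}. A vertex of degree $k-t$ misses exactly $t$ colours in a proper $k$-edge-colouring, and we think of it as holding $t$ \emph{tokens}. Every vertex has one token, and at least one more for each hyperedge containing it. We remove one random colour class at a time, and every vertex which the class misses pays a token.

\subsection{Choosing a colour class}

We first sample a matching of hyperedges, with vertex set $D$. We then construct a point of the matching polytope of the remaining graph outside $D$, and round it. The use of the matching polytope to guide a random edge-colouring goes back to Kahn~\cite{K96c}. Here we cannot afford to waste even one colour, so a vertex with a single token must be missed with probability about $1/k$, with the correct constant.

Tokens are spent for two reasons. The first is parity: a nearly isolated set of odd order loses a token in almost every colour. The second is imbalance: if $D$ contains too many vertices from one side of a dense bipartite part of the graph, then vertices on the other side are missed. We pay for both at once with a second moment inequality (Lemma~\ref{lem:balance}). The variance caused by a hyperedge $e$ is at most $|e|/(|e|-2)\le3$ times the allowance provided by its extra tokens, and the inequality tolerates any ratio below $4$. Apart from almost isolated near-cliques, which a minimal counterexample does not contain, this lets us keep a small fixed proportion of the tokens untouched until all hyperedges are coloured.

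\subsection{Colouring the leftover graph}

At this point most vertices have no token, so Vizing's theorem does not apply. Moreover, the leftover graph may be too sparse for the Hamilton decomposition results used at the corresponding point in~\cite{EFL}. We use Theorem~\ref{thm:class1} instead.

The idea behind it is that Vizing's adjacency lemma can multiply tokens. Suppose that $Y$ is a set of vertices with tokens, that all edges at a set $X$ go to $Y$, and that most edges at $Y$ go to $X$. The adjacency lemma excludes first $X$ and then $Y$ from any critical subgraph. After that, every neighbour of $Y$ behaves as if it had a token. We plant this configuration in two sparse reservoirs, which together absorb any leftover of small degree.

\subsection{Organisation of the paper}

Sections~\ref{sec:not} and~\ref{sec:prelim} contain notation and tools. We prove Theorem~\ref{thm:class1} in Section~\ref{sec:class1}. Sections~\ref{sec:sample} and~\ref{sec:blocks} deal with hyperedges and near-cliques, respectively. We construct a single colour class in Section~\ref{sec:step}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

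\section{Notation}\label{sec:not}

For a vertex set $S$ in a graph, $\partial S$ is the set of edges with exactly one end in $S$. For a function $a$ we write $a(S)=\sum_{j\in S}a_j$. Constants in a hierarchy are chosen from right to left. Asymptotic notation refers to $k\to\infty$, and implicit constants may depend on the constants of the hierarchy.

Let $\omega=k^{2c}$. All graphs and hypergraphs have $e^{O(\omega)}$ vertices. We write $\tO(x)$ for a quantity of absolute value at most $\omega^Cx$, where $C$ is absolute and does not depend on $c$. We take $c$ so small that every such factor $\omega^C$ is at most $k^{10^{-6}}$.

An event holds \emph{with high probability} (whp) if it fails with probability $e^{-\Omega(\omega^2)}$. Any $e^{O(\omega)}$ such events hold simultaneously whp. Conditioning on them changes probabilities by less than any power of $k$, and we absorb such changes in the error terms without comment.

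\section{Preliminaries}\label{sec:prelim}

\subsection{Some colouring results}

\begin{theorem}[Vizing~\cite{V64,V65}]\label{thm:vizing}
Every graph $K$ of maximum degree $\Delta$ satisfies $\chi'(K)\le\Delta+1$. Suppose that equality holds, and that deleting any edge makes $K$ $\Delta$-edge-colourable. Then for every edge $xy$, the vertex $x$ has at least $\Delta-d_K(y)+1$ neighbours of degree $\Delta$.
\end{theorem}

The next result is a special case of~\cite[Corollary~9.6]{EFL}, which is derived from a theorem of Glock, K\"uhn and Osthus~\cite{GKO}.

\begin{theorem}\label{thm:dense}
Let $1/m\ll\nu\ll1$. Let $K$ be an $m$-vertex graph of minimum degree at least $(1-\nu)m$. If at least $\Delta(K)$ vertices have degree less than $\Delta(K)$, then $\chi'(K)=\Delta(K)$.
\end{theorem}

\subsection{Concentration}

We use Freedman's inequality~\cite{Fr} in the following form, in discrete and in continuous time. A martingale with jumps at most $B$ and predictable quadratic variation at most $V$ whp stays within $\tO(\sqrt V+B)$ of its initial value. We also need a version for quantities which decay.

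\begin{lemma}\label{lem:decay}
Let $X_0\ge X_1\ge\dots\ge0$ be a random process with at most $k$ steps, where $X_0$ is fixed and $X_j-X_{j+1}\le B$. Let $\theta_j\in[0,1/2]$ be constants, and let $\mu_i=X_0\prod_{j<i}(1-\theta_j)$. If the conditional mean of $X_j-X_{j+1}$ is always at least $\theta_jX_j$, then whp $X_i\le\mu_i+\tO(\sqrt{B\mu_i}+B)$ for all $i$. If it is always at most $\theta_jX_j$, then whp $X_i\ge\mu_i-\tO(\sqrt{B\mu_i}+B)$ for all $i$. If the hypotheses hold only up to a stopping time, then so do the conclusions.
\end{lemma}

\begin{proof}
We may assume that $B=1$, and that $X_{j+1}=(1-\theta_j)X_j$ after the stopping time. Let $|s|\le1/2$, with $s>0$ in the first case and $s<0$ in the second. The conditional mean of $e^{sX_{j+1}}$ is at most $\exp(s(1-\theta_j+\theta_js)X_j)$. Put $s_i=s$ and $s_j=s_{j+1}(1-\theta_j+\theta_js_{j+1})$. Then $|s_j|\le(1-\theta_j/2)|s_{j+1}|$, so $\sum_j\theta_j|s_{j+1}|\le2|s|$. Hence $\E e^{sX_i}\le e^{s_0X_0}=\exp(s\mu_i+O(s^2\mu_i))$. Now apply Markov's inequality.
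\end{proof}

\subsection{Rounding fractional matchings}

Let $x$ be a non-negative weighting of the edges of a graph, and fix a \emph{capacity} $d>0$. The \emph{load} of a vertex $v$ is the total weight of its edges, and its \emph{gap} $z_v$ is $d$ minus its load. We call $x$ \emph{feasible} if all gaps are non-negative and
\[
\Phi(S):=z(S)+x(\partial S)\ge d\qquad\text{for every vertex set $S$ of odd size at least three.}
\]
By Edmonds' theorem~\cite{E}, $x/d$ is then a convex combination of matchings. If all gaps are non-negative and all weights lie in $[1/4,11]$, then each vertex of $S$ contributes at least $d-11|S|$ to $\Phi(S)$. So in this case, for $|S|\ge3$,
\begin{equation}\label{eq:violate}
\Phi(S)<d\quad\text{implies}\quad|S|\ge d/22\text{ and }|\partial S|\le4d.
\end{equation}

The following lemma merges matchings along alternating paths. This technique is due to Arora, Frieze and Kaplan~\cite{AFK} and to Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. We cut the paths only inside prescribed sets, where we will be able to repair the damage.

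\begin{lemma}[Rounding lemma]\label{lem:round}
Let $x$ be feasible with capacity $d$. Let $\cQ$ be a family of disjoint vertex sets with $x(\partial Q)\le k^{0.06}d$ for all $Q\in\cQ$. Then there is a random matching $M$, with some uncovered vertices in $\bigcup\cQ$ \emph{marked}, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Prb(e\in M)=(1\pm k^{-0.2})x_e/d$ for each edge $e$, with no error if $\cQ=\varnothing$.
\item Each vertex $v$ is uncovered and unmarked with probability $z_v/d$. Any given set $U$ whp contains $\tO(1+z(U)/d)$ such vertices.
\item The expected number of marks in each $Q\in\cQ$ is at most $k^{-0.2}$. Whp the number of marks in $Q$ plus $|M\cap\partial Q|$ is at most $k^{0.31}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\lceil k^{0.3}\rceil$. We merge two marked matchings $M,M'$ as follows. For each component of $M\triangle M'$ and each $Q\in\cQ$, list in order its edges which lie inside $Q$ and are next to one of its edges in $\partial Q$. Divide the list into runs of length $L$ and a shorter remainder. In each run choose a uniformly random edge, delete it from its matching, and mark its ends in that matching. Then, independently for each component of $M\cup M'$ (including isolated vertices), copy the edges and marks from $M$ or from $M'$ according to a fair coin.

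Take $2^j$ independent matchings with mean $x/d$, where $j=O(\omega)$ and $2^j$ exceeds the number of vertices. Merge them along a binary tree. Copying preserves expectations, and at each level an edge is deleted with conditional probability at most $1/L$. Edges of $\partial Q$ are never deleted, and each of them causes at most one edge of $Q$ to be listed. So each level adds at most $2k^{0.06}/L$ to the expected number of marks in $Q$. This proves all the assertions about expectations.

Let $Y$ be the count in (ii) or (iii). On any component, the contributions of $M$ and $M'$ to $Y$ differ by at most $b$, where $b=2$ in (ii). In (iii) we can take $b=10L$, because two edges of $\partial Q$ meeting at a vertex of $Q$ cancel, and a component retains at most $3L$ listed edges. The deletions multiply $Y(M)+Y(M')$ by at most $1+2/L$. Since $\cosh t\le e^{t^2/2}$, the merged matching $M''$ satisfies
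\[
\E\big[e^{sY(M'')}\mid M,M'\big]\le\exp\Big(\tfrac s2(1+sb)(1+2/L)\big(Y(M)+Y(M')\big)\Big)\qquad(s>0).
\]
Iterating from $s=1/(100b)$ shows that the final matching satisfies $\E e^{sY}\le e^{4s\mu}$, where $\mu$ is the mean of $Y$ for the initial matchings. Markov's inequality completes the proof.
\end{proof}

\section{Colouring graphs with small codegrees}\label{sec:class1}

In this section Lemma~\ref{lem:round} is always applied with $\cQ=\varnothing$.

\begin{proof}[Proof of Theorem~\ref{thm:class1}]
Let $1/k\ll\kappa\ll\alpha\ll\eps$, and put
\[
r=\lceil k^{0.01}\rceil,\qquad\delta=r^{-0.7},\qquad\ell=4\lceil r^{0.1}\rceil.
\]

\step{1}{Regularise $G$ and choose various sets of vertices.}

Let $m\in[k,2k]$ be prime. For every $j\le k$ there is a $j$-regular graph on $2m^2$ vertices with no $4$-cycle, namely a $j$-factor of the incidence graph of the points and non-vertical lines of $\mathbb F_m^2$. Take $2m^2$ copies of $G$. For each $v$ of degree less than $k-1$, join its copies by such a graph with $j=k-1-d_G(v)$. This preserves the conditions on degrees and common neighbours. So we may assume that all degrees are $k-1$ or $k$.

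Let $W_0$ be the set of vertices of degree $k-1$, and let $d_0(v)=|N(v)\cap W_0|\ge\eps k-1$. Form $W$ by keeping each $v\in W_0$ independently with probability $d_0(v)/k$. Let $\phi_{uv}=k/(d_0(u)d_0(v))$ on the edges of $G[W]$, and $\phi=0$ on all other edges. Then $\phi=O(1/k)$. Whp every vertex has at least $\eps^2k/2$ neighbours in $W$, and $\sum_v\phi_{uv}=1\pm k^{-0.4}$ for all $u\in W$.

We now partition $W$ at random, treating its vertices independently. For $i\in\{1,2\}$, a vertex goes to $Y_i$ with probability $\delta$, to $X_i$ with probability $(1-\alpha)\delta$, and to each of $A_i,B_i,C_i$ with probability $0.1$. For each $j\ge1$ with $2^{1-j}k>\ell$, it goes to $Z_j$ with probability
\[
\zeta_j=\sqrt\kappa\,2^{-j}+(2^{-j}k)^{-0.3}.
\]
With the remaining probability, which is at least $0.3$, it goes to $Z_\infty$. Each vertex of $A_i\cup B_i\cup C_i\cup Y_i$ also chooses a uniformly random \emph{index} in $\{1,\dots,r\}$. Whp every set defined by a part and an index, or by a union of parts, contains its expected share of each $N(v)\cap W$ up to $\pm k^{0.6}$, and of the $\phi$-weight at each $v$ up to $\pm k^{-0.4}$. Fix such an outcome.

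\step{2}{Construct two reservoirs.}

We find edge-disjoint spanning subgraphs $R_1,R_2$ such that the following hold in $R_i$.
\begin{enumerate}[label=(R\arabic*)]
\item Degrees equal $r-1$ on $A_i\cup C_i\cup Y_i$, lie in $\{r-1,r\}$ on $B_i$, and equal $r$ elsewhere.
\item Each vertex of $X_i$ has $O(r^{0.3})$ neighbours in $B_i$, and all its other neighbours lie in $Y_i$. Each vertex of $B_i$ has at most one neighbour in $X_i$.
\item Each vertex of $Y_i$ has $(1-\alpha+o(1))r$ neighbours in $X_i$. Each vertex outside $Y_i$ has $\Omega(r^{0.3})$ neighbours in $Y_i$.
\item Each vertex outside $X_i$ has $\Omega(r)$ neighbours in each of $A_1,A_2,C_1,C_2$. Each vertex outside $X_i\cup Y_i$ has at least $\eps^2r/40$ neighbours in $A_i$.
\end{enumerate}

We build $R_i$ from $r$ successive matchings. For the $j$th of them, the vertices of $A_i\cup B_i\cup C_i\cup Y_i$ with index $j$ \emph{rest}. A vertex is \emph{plain} if it does not rest and is not in $X_i\cup Y_i$. Let $\nu=2(1-\alpha)\delta+0.3/r$. For unused edges between non-resting vertices, put
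\[
x_{uv}=\begin{cases}
\big(1+\nu\one_W(u)+\nu\one_W(v)\big)/k-\nu\phi_{uv}&\text{if $u$ and $v$ are plain,}\\
\alpha/k&\text{if $u$ is plain and $v\in Y_i$,}\\
\phi_{uv}/\delta&\text{if $u\in X_i$ and $v\in Y_i$.}
\end{cases}
\]
All other edges have weight $0$, and the capacity is $1$. A vertex of $W$ fails to be plain with probability $\nu+\alpha\delta$. So a plain vertex $u$ with $wk$ neighbours in $W$ has load
\[
1-(\nu+\alpha\delta)w+\nu\one_W(u)+\nu w-\nu\one_W(u)+\alpha\delta w+O(\delta^2)=1+O(\delta^2).
\]
Non-resting vertices of $X_i\cup Y_i$ have load $1+O(\delta)$. For a large constant $K$, multiply the weights at $Y_i$ by $1-K\delta$, and then all weights by $1-K\delta^2$. Now all gaps are at least $\delta^2$. They are $O(\delta^2)$ at plain vertices and $O(\delta)$ at the other non-resting vertices. A set of at least $\delta^{-2}$ vertices has total gap at least $1$, and a smaller set spans weight $o(1)$. Hence $x$ is feasible, and we apply Lemma~\ref{lem:round}.

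A \emph{defect} is an occasion on which a non-resting vertex is uncovered. Whp each vertex has $O(r\delta)=O(r^{0.3})$ defects, and each neighbourhood in $G$ contains $\tO(r\delta^2k)=o(k)$ defects. Every vertex has $\Omega(k)$ unused edges to $B_i$. So by Hall's theorem we can assign two such neighbours to every defect, with no vertex assigned twice. For each defect in turn, we add to $R_i$ one of its two edges which has not yet been added. This is possible because at most one of them can have been added from its other end. This gives (R1) and (R2). Properties (R3) and (R4) hold whp by Freedman's inequality, as each matching has at most one edge at each vertex.

\step{3}{Colour all but a graph of maximum degree $\ell$ outside the reservoirs.}

Start with $\Gamma=G-R_1-R_2$ and $d=k-2r$. All degrees in $\Gamma$ are $d-1$ or $d$, and they equal $d-1$ on all the sets $Z_j$. We repeatedly remove a matching which covers the vertices of degree $d$, and decrease $d$ by one, until $d=\ell$.

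The $j$th \emph{epoch} consists of the steps with $2^{-j}k<d\le2^{1-j}k$. Let $Z_{>j}$ be the union of the later parts, including $Z_\infty$, and let $\zeta_{>j}$ be the sum of their probabilities. All matchings of the $j$th epoch will cover $Z_{>j}$. Let $Z'_j$ be the set of vertices in $Z_j$ whose current degree is $d-1$. We maintain the following in $\Gamma$ during the $j$th epoch.
\begin{enumerate}[label=(L\arabic*)]
\item Each $u\in Z_{>j}$ satisfies $\sum_{v\in N(u)\cap Z_{>j}}\phi_{uv}=(\zeta_{>j}+O(d^{-0.4}))d/k$.
\item Each vertex has at least $\eps^2\zeta_jd/100$ neighbours in $Z'_j$.
\item Any two vertices have at most $2\kappa d^2/k+\tO(1)$ common neighbours.
\end{enumerate}

Given these, take capacity $d$, give every edge weight $1$, and add $k\phi_{uv}/(\zeta_{>j}d)$ on the edges of $\Gamma[Z_{>j}]$. By (L1), the gaps on $Z_{>j}$ are $O(d^{-0.4})$ in absolute value. Each vertex of $Z_{>j}$ makes its gap zero by changing its edges to $Z'_j$ equally. By (L2), each weight changes by $O(d^{-1.1})$. So all weights are $1+O(1/d)$, and the gaps on $Z'_j$ are $1+o(1)$. All other gaps are $0$ or $1$, and they are $0$ at the vertices of degree $d$.

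Suppose that $|S|\ge3$ and $\Phi(S)<d$. By \eqref{eq:violate}, $\Gamma[S]$ has average degree $d-O(1)$. Counting paths of length two and using (L3) gives $|S|\ge\min\{k/(10\kappa),d^{1.9}\}$. By (L2), $|S\cap Z'_j|\ge\eps^2\zeta_j|S|/100-4\ge2d$. Thus $z(S)>d$, a contradiction. So the weighting is feasible, and we choose the matching by Lemma~\ref{lem:round}.

Each edge is removed with probability $(1+O(1/d))/d$. So Lemma~\ref{lem:decay}, applied from the start of the process, maintains (L1) and (L3) whp. It also shows that every vertex has at least $\eps^2\zeta_jd/3$ neighbours in $Z_j$ when the $j$th epoch begins. Within the epoch, a vertex leaves $N(u)\cap Z'_j$ with probability at most $3/d$ in each step. Whp only $\tO(1)$ vertices leave at once, by Lemma~\ref{lem:round}(ii). So Lemma~\ref{lem:decay} maintains (L2) as well.

We have now used $k-2r-\ell$ colours, and the leftover graph $L$ has maximum degree at most $\ell$. By Petersen's $2$-factor theorem, $L$ splits into graphs $L_1,L_2$ of maximum degree at most $\ell/2$. Let $G_i=R_i\cup L_i$ and $r'=r+\ell/2$. It remains to colour $G_1\cup G_2$ with $2r'$ colours.

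\step{4}{Exchange a few edges between $G_1$ and $G_2$.}

For $x\in X_i$, an edge of $G_i$ at $x$ is \emph{stray} unless it is an edge of $R_i$ to $Y_i$. By (R2), each $x$ has $O(r^{0.3})$ stray edges, and each vertex is the other end of at most $\ell+1$ stray edges. Select each vertex of $X_1\cup X_2$ independently with probability $r^{-0.6}$. A selected vertex is a \emph{seed} if none of its neighbours in $L$ is selected. Whp each $y\in Y_i$ has $(1-\alpha+o(1))r^{0.4}$ selected $R_i$-neighbours in $X_i$. Splitting $L$ into $\ell+1$ matchings shows that whp only $\tO(\ell)$ of them are not seeds.

For each seed in $X_i$, move its stray edges to $G_j$, where $j=3-i$. Each moved edge creates a \emph{request} at each of its two ends. A selected vertex creates $O(r^{0.3})$ requests, so whp each neighbourhood in $R_1\cup R_2$ contains $O(r^{0.7})$ requests. We serve a request at $v$ by a path $vat$ with $va\in R_j$, $at\in R_i$ and $t\in C_j$. Here $a\in A_i$ if $v\notin X_j$, and $a\in Y_j$ if $v\in X_j$. We move $va$ to $G_i$ and $at$ to $G_j$.

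To find the paths, first choose the edges $va$ one at a time, uniformly among the unused options. By (R2) and (R4) there are $\Omega(r)$ options. Whp each vertex is chosen as $a$ only $\tO(1)$ times, and each neighbourhood in $R_1\cup R_2$ receives $O(r^{0.7})$ choices. Now each request has $\Omega(r)$ options for $t$ with $at$ unused, and each $t$ is an option for $O(r^{0.7})$ requests. By Hall's theorem we can choose the vertices $t$ to be distinct.

After the exchange, the only degrees which have increased are those of the chosen $t\in C_j$ in $G_j$, each by one. So $\Delta(G_i)\le r'$, and the vertices of $A_i\cup Y_i$ have degree less than $r'$ in $G_i$. Every seed in $X_i$ now has all its $G_i$-neighbours in $A_i\cup Y_i$. No seed has lost a reservoir edge to $Y_1\cup Y_2$, and every other vertex lies in $\tO(\ell)$ moved edges.

\step{5}{Show that $\chi'(G_i)\le r'$.}

Suppose not, and let $K\subseteq G_i$ be a minimal subgraph which is not $r'$-edge-colourable. Then $\Delta(K)=r'$, and Theorem~\ref{thm:vizing} applies to $K$. Call a vertex \emph{full} if it has degree $r'$ in $K$.

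A seed in $X_i$ has no full neighbour, so it lies in no edge of $K$. Hence $d_K(y)\le r'-r^{0.4}/2$ for all $y\in Y_i$. A vertex of $X_i$ has only $O(r^{0.3})$ full neighbours, so $K$ has no edge between $X_i$ and $Y_i$. By (R3), it follows that $d_K(y)\le2\alpha r$ for all $y\in Y_i$. A neighbour of $y$ in $K$ must therefore have more than $r'-2\alpha r$ full neighbours. This is impossible for a vertex of $X_i\cup Y_i$, and (R4) rules out all other vertices. So no edge of $K$ meets $Y_i$. But by (R3), every vertex outside $Y_i$ has a $G_i$-neighbour in $Y_i$. Thus no vertex is full, a contradiction.
\end{proof}

\section{Sampling a matching of hyperedges}\label{sec:sample}

We use a random greedy process with adjusted rates, in the spirit of Kahn's weighted nibble~\cite{K96b}.

\begin{lemma}\label{lem:sample}
Let $\cF$ be a linear hypergraph with edge sizes in $[3,\omega]$. Let $f(v)$ be the degree of $v$, and let $h(v)=\sum_{e\ni v}|e|$. Suppose that $1/k\le\lambda\le k^{-0.8}$ and $\lambda h(v)\le1.8$ for all $v$. Then there is a random matching $\cN\subseteq\cF$, with vertex set $D$, such that the following hold.
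\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\Prb(e\in\cN)=(1\pm k^{-0.3})\lambda$ for all $e$, and $\Prb(e,e'\in\cN)=(1\pm k^{-0.3})\lambda^2$ for all disjoint $e,e'$.
\item For any given $a_v\in[0,1]$, whp $a(D)=(1\pm k^{-0.3})\mu\pm\tO(\sqrt\mu+1)$, where $\mu=\lambda\sum_va_vf(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF_j$ consist of the edges with size in $(2^{j-1},2^j]$. We treat these classes in decreasing order of $j$, each for one unit of time. Let $\tau_e\in[0,1]$ be the time spent so far on the class of $e$. Put
\[
\ell_v=\lambda\sum_{e\ni v}\tau_e,\qquad Y_S=\prod_{v\in S}\frac{\one[v\text{ is uncovered}]}{1-\ell_v}.
\]
Each edge $e$ of the current class $\cF_j$ is added to $\cN$ at rate $\lambda Y_e$. We have $\ell_v\le\min\{0.6,2^{2-j}\}$, so $Y_S=O(1)$ when $|S|\le2^j$. Let $\xi$ be the largest absolute value of the quantities
\[
L_{v,i}=2^i\lambda\sum_{v\in e\in\cF_i}(Y_{e\setminus\{v\}}-1)\qquad(i\le j).
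\]
By linearity, the drift of $Y_S$ for $|S|\le2^j$ is
\begin{equation}\label{eq:drift}
Y_S\Big(-\sum_{v\in S}\frac{2^{-j}L_{v,j}}{1-\ell_v}+O(\lambda|S|^2)\Big)=O(\xi+\lambda\omega^2)Y_S.
\end{equation}
So $L_{v,i}$ has drift $O(\xi+\lambda\omega^2)$, with an absolute implicit constant. Again by linearity, adding an edge changes at most $\omega$ terms of $L_{v,i}$. So its jumps and its predictable quadratic variation are $\tO(\lambda)$, and its martingale part is whp $\tO(\sqrt\lambda)$. The total time is $O(\log\omega)$. By Gr\"onwall's inequality, whp $\xi=\tO(\sqrt\lambda)\le k^{-0.35}$ throughout. We stop the process if this fails.

Let $Z_e=\one[e\in\cN]+\lambda(1-\tau_e)Y_e$. This starts at $\lambda$ and ends at $\one[e\in\cN]$. By \eqref{eq:drift}, its drift is $O(k^{-0.35})Z_e$. For disjoint $e,e'$, at most $\omega^2$ edges meet both, so $Z_eZ_{e'}$ has drift $O(k^{-0.35})Z_eZ_{e'}$. This gives (S1). Finally, $\sum_ea(e)Z_e$ starts at $\mu$ and ends at $a(D)$. Its jumps are $\tO(1)$ and its predictable quadratic variation is $\tO(\mu)$. So (S2) follows from Freedman's inequality.
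\end{proof}

We record two consequences of (S1). Let $\pi_v=\Prb(v\in D)$. For distinct $u,v$, only $\tO(1/\lambda)$ pairs $e\ni u$, $e'\ni v$ fail to be disjoint. Hence
\begin{equation}\label{eq:pair}
\Prb(u,v\notin D)=(1-\pi_u)(1-\pi_v)\pm k^{-0.2}.
\end{equation}
Next, let $a_v$ be arbitrary reals. By linearity, the sum of $a(e)a(e')$ over ordered pairs of distinct intersecting edges equals $\sum_v(\sum_{e\ni v}a(e))^2-\sum_e|e|a(e)^2$, which is at least $-\omega\sum_ea(e)^2$. These pairs have covariance $-(1+O(k^{-0.3}))\lambda^2$. Since $a(e)^2\le|e|\sum_{v\in e}a_v^2$, we obtain
\begin{equation}\label{eq:var}
\Var a(D)\le(1+o(1))\lambda\sum_vh(v)a_v^2+O(k^{-0.3})\Big(\lambda\sum_vf(v)|a_v|\Big)^2.
\end{equation}

\section{Colouring near-cliques}\label{sec:blocks}

For the rest of the paper we fix constants
\[
0<1/k\ll\gamma\ll\rho_1\ll\rho_2\ll\eps_1\ll\eps_0\ll\zeta\ll1,
\]
and a counterexample $\cH$ to Theorem~\ref{thm:main} with as few edges as possible. It has no singleton edges, since these can be coloured last. Let $G$ be the graph formed by its edges of size two. Put
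\[
s(v)=k-1-d_{\cH}(v),\qquad\sigma_v=1-d_G(v)/k.
\]
The hypothesis says that $\sum_{e\ni v}(|e|-1)\le k-1$, so $s(v)\ge\sum_{e\ni v}(|e|-2)$. It follows that
\begin{equation}\label{eq:slack}
s(v)+1\le\sigma_vk\le2s(v)+1,\qquad\sum_{e\ni v,\ |e|\ge3}|e|\le\min\{3s(v),\,1.5\sigma_vk\}.
\end{equation}

A non-empty vertex set $Q$ is a \emph{block} if $|Q|\le(1+\zeta)k$, $\sum_{v\in Q}s(v)\le\zeta k$, every vertex of $Q$ has at least $(1-\zeta)k$ $G$-neighbours in $Q$, and every other vertex has at most $\zeta k$. Two blocks which meet share at least $(1-2\zeta)k$ vertices, and therefore coincide.

\begin{lemma}\label{lem:block}
Every block $Q$ satisfies $|\partial_GQ|>\zeta k$.
\end{lemma}

\begin{proof}
Suppose not. Then some $v\in Q$ has $s(v)=0$ and lies in no edge of $\partial_GQ$, so $|Q|\ge k$. By minimality we can colour $\cH-E(G[Q])$ with $k$ colours. The set $A$ of colours appearing at $Q$ has size at most $2\zeta k$.

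For each colour of $A$ in turn, we add a matching of uncoloured edges of $G[Q]$ so that at most one vertex of $Q$ misses this colour. We also ensure that no vertex misses two colours of $A$. This is possible by Dirac's theorem, as every vertex of $Q$ always has uncoloured edges to all but $4\zeta k$ vertices of $Q$.

Let $K$ be the uncoloured graph on $Q$. Its maximum degree is at most $k-|A|$, and at least $|Q|-|A|\ge k-|A|$ of its vertices have degree less than $k-|A|$. So the remaining $k-|A|$ colours suffice for $K$, by Theorem~\ref{thm:vizing} or Theorem~\ref{thm:dense}. This is a contradiction.
\end{proof}

\section{Constructing a colour class}\label{sec:step}

\subsection{A balancing lemma}

In the application of the next lemma, $I$ is the imbalance between two sides, and $F$ is the total gap required by parity. The numbers $a^\pm$ and $a_j$ are the rates at which tokens may be spent.

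\begin{lemma}\label{lem:balance}
Let $I$ and $F\ge0$ be random variables on a finite probability space. Let $J^+,J^-$ be disjoint finite sets, and let $a^+,a^-\ge0$. For $j\in J^+\cup J^-$, let $C_j\ge0$ be a random variable and let $0\le a_j\le\E C_j$. Suppose that $\E I=a^++a(J^+)-a^--a(J^-)$, and that
\begin{equation}\label{eq:balance}
\Var(I-C(U))+\E F^2\le4\big(a^++a(J^+\setminus U)\big)\big(a^-+a(J^-)+\E C(U)-a(U)\big)
\end{equation}
for all $U\subseteq J^+$. Suppose that the same holds with the two signs exchanged and $I$ replaced by $-I$. Then there are random variables $\xi^\pm\ge0$ and $0\le\xi_j\le C_j$, with $\E\xi^\pm\le a^\pm$ and $\E\xi_j\le a_j$, such that the totals $\Xi^\pm=\xi^\pm+\xi(J^\pm)$ satisfy
\[
\Xi^+-\Xi^-=I\qquad\text{and}\qquad\Xi^++\Xi^-=\max\{|I|,F\}.
\]
\end{lemma}

\begin{proof}
The two equations determine $\Xi^\pm$, and by symmetry it suffices to split $\Xi^+=\max\{I,0,(I+F)/2\}$. Regard the outcomes as sources, and the variables $\xi^+$ and $\xi_j$ as sinks. By the max-flow min-cut theorem, a splitting exists provided that
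\[
\E\max\{\Xi^+-C(U),0\}\le a^++a(J^+\setminus U)\qquad\text{for all }U\subseteq J^+.
\]
Let $X=I-C(U)$, and let $A$ and $B$ be the two brackets on the right of \eqref{eq:balance}. Then $\E X=A-B$. The left side above is at most
\[
\tfrac12\E\big(X+\max\{|X|,F\}\big)\le\tfrac12\Big(A-B+\sqrt{(A-B)^2+\Var X+\E F^2}\Big)\le A.\qedhere
\]
\end{proof}

\subsection{Typical partial colourings}

A vertex $v$ is \emph{rich} if $s(v)\ge k^{0.9}$, and \emph{poor} otherwise. It is \emph{light} if $s(v)<k^{0.3}$. Let $P$ be the set of poor vertices, and fix disjoint sets $W_1,W_2\subseteq P$. (They will be chosen in Section~\ref{sec:proof}.)

Suppose that $k-d$ colour classes have been removed from $\cH$, where $p:=d/k\ge e^{-1/\gamma}/2$. Let $\Gamma$ be the remaining part of $G$. From now on, neighbourhoods refer to $\Gamma$. Let $\cF$ be the set of remaining hyperedges, with $f$ and $h$ as in Lemma~\ref{lem:sample}. Put
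\[
q=\max\{p(1+\gamma\log p),\,k^{-0.1}\},\qquad\lambda=\frac1d+\frac\gamma{qk}.
\]
Then $q\le p$, $\lambda q\le(1+\gamma)/k$ and $(1+\gamma)/d\le\lambda\le k^{-0.9}$.

We say that it is \emph{early} if $p>1-\eps_0$. In this case let $W=W_1\cup W_2$, $\rho=\rho_1+\rho_2$ and $\beta=1-2\rho_2$. Otherwise let $W=W_1$, $\rho=\rho_1$ and $\beta=1+2\rho_1$. Each vertex of $W$ keeps one token in reserve, so the number of tokens available at $v$ is
\[
t(v)=d-d_\Gamma(v)-f(v)-\one_W(v)\le s(v)+1.
\]
Let $\tau=1/\log k$. The partial colouring is \emph{typical} if $t\ge0$ and the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item $|N(u)\cap N(v)|\le p^2d_G(v)+\tau k$ for all distinct $u,v$.
\item $|N(u)\cap W_i|=\rho_i|N(u)\cap P|\pm k^{0.95}$ for all poor $u$ and $i\in\{1,2\}$.
\item For all poor $u$, with sums taken over $v\in N(u)\cap P$,
\[
\sum t(v)\ge(1-\tau)p\sum(s(v)+\beta)-\tau k,\qquad\sum h(v)\le(3+\tau)q\sum s(v)+\tau qk.
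\]
\item If $v$ is not light, then $h(v)\le(1.5+\tau)q\sigma_vk$ and $t(v)\ge0.4\sigma_vd$. If $v$ is rich, then also $d-d_\Gamma(v)\ge(1-\tau)\sigma_vd$.
\item If it is early, then $|\partial_\Gamma Q|\ge\zeta k/2$ for every block $Q$.
\end{enumerate}

\begin{lemma}[Main colouring lemma]\label{lem:step}
Let $\eta=k^{-0.001}$. Given a typical partial colouring, there are vertex-disjoint random matchings $\cN\subseteq\cF$ and $M\subseteq\Gamma$ which together cover every vertex $v$ with $t(v)=0$, and which satisfy the following.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item Each edge of $\cF$ lies in $\cN$ with probability $(1\pm\eta)\lambda$.
\item Each edge of $\Gamma$ lies in $M$ with probability between $(1-\eta)/d$ and $12/d$. If both its ends are poor, the probability is $(1\pm k^{-0.06})/d$.
\item A poor vertex $v$ is missed by $M\cup\cN$ with probability at most $(1+\eta)t(v)/d$. A rich vertex $v$ is missed by $M$ with probability at most $(1+\eta)(d-d_\Gamma(v))/d$.
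\item $M$ misses at most $k^{0.45}$ light vertices in each neighbourhood. If it is early, then $|M\cap\partial Q|\le k^{0.45}$ for every block $Q$ with $|\partial_GQ|\le k^{1.05}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\cN$ first. We then construct a feasible weighting of capacity $d$ on $\Gamma-V(\cN)$, and round it.

\step{1}{Choose the hyperedges.}

Take $\cN$ and $D$ from Lemma~\ref{lem:sample}, conditioned on (S2) for the weightings used below. Each of these is supported on a neighbourhood or a block. Then (C1) holds. Let $\pi_v=\Prb(v\in D)$ and $\iota_v=\one[v\notin D]$. If $v$ is light, then $\pi_v=O(k^{-0.6})$. Otherwise, (T4) gives
\[
\lambda h(v)\le1.51\sigma_v\qquad\text{and}\qquad\pi_v\le0.51\sigma_v.
\]
For poor $u$, let $T(u)=\frac1d\sum_{v\in N(u)}t(v)$ and $T'(u)=\frac1d\sum_{v\in N(u)\setminus D}t(v)$. By (T3), (T4) and (S2),
\begin{equation}\label{eq:T}
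1+\sum_{v\in N(u)}(\sigma_v+\pi_v)=O(T(u)),\qquad|N(u)\cap D|=\tO(T(u)),\qquad T(u)=\tO(T'(u)).
\end{equation}
For the last bound, (S2) gives $T'(u)\ge T(u)/3$ unless $T(u)=\tO(1)$. In that case the poor neighbours of $u$ hold $\Omega(k)$ tokens, of which only $\tO(k^{0.9})$ lie in $D$.

A vertex $u$ is \emph{ordinary} if it is poor and $T(u)\le k^{0.01}$. It then has $(1-O(k^{-0.1}))d$ poor neighbours outside $D$. Let $N^*(w)$ be the set of ordinary neighbours of $w$. A vertex $w$ is \emph{good} if it is ordinary and $|N^*(w)|\ge(1-\eta)d$. A \emph{hub} is an edge of $\Gamma$ with two good ends. None of these notions depends on $D$.

\step{2}{Define the choices available at a vertex.}

Each vertex $v\notin D$ will offer the factor $g_v$ to each of its edges, where
\[
g_v=1+\frac{f(v)+(1-\eta^2)t(v)}d\ \ \text{($v$ poor)},\qquad
g_v=\frac1{\max\{1-0.99\sigma_v,\ 0.62(1-\pi_v)\}}\ \ \text{($v$ rich)}.
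\]
Thus $1\le g_v\le3.3$. The expected surplus of the offer is $a_v=(1-\pi_v)g_v-1$. For poor $v$ we have
\begin{equation}\label{eq:apoor}
(1-o(1))\frac{t(v)}d-\frac{2\gamma f(v)}{qk}\le a_v\le\frac{t(v)}d.
\end{equation}
Let $A_u=a(N(u)\cap P)$. By (T3) and $f\le h/3$, we have $A_u\ge-1$ for poor $u$, and
\begin{equation}\label{eq:Au}
A_u\ge\beta p+(1-3\gamma)\sum_{v\in N(u)\cap P}\frac{s(v)}k-o(1)\qquad\text{for ordinary }u.
\end{equation}
By (T4), $a_v\ge0$ unless $v$ is light. So $A_u\ge-O(k^{0.4})$ for every $u$.

For rich $v$, put $C_v=\min\{0.49g_v,\,2a_v/(1-\pi_v)\}$ and $a'_v=(1-\pi_v)C_v-a_v$. Note that $a_v/g_v=\min\{0.99\sigma_v-\pi_v,\,0.38(1-\pi_v)\}$, so $0.18\sigma_v\le a_v\le3.3\sigma_v$. We claim that
\begin{equation}\label{eq:rich}
\lambda h(v)(1-\sigma_v)g_v^2\le3.6a_v,\qquad\lambda h(v)(1-\sigma_v)(g_v-C_v)^2\le3.6a'_v,\qquad a'_v\ge0.28a_v.
\end{equation}
If $1/g_v=1-0.99\sigma_v$, the first inequality follows from $1.51\le3.6\cdot0.48$. Otherwise it follows from $1.51\le3.6\cdot0.38\cdot0.62\cdot1.96$ and
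\[
(1-\pi_v)^2\ge\big((1-\sigma_v)+0.49\sigma_v\big)^2\ge1.96\,\sigma_v(1-\sigma_v).
\]
For the other two inequalities, either $a'_v=a_v$, or $g_v-C_v=0.51g_v$ and $a'_v\ge(0.49/0.38-1)a_v$.

A \emph{choice at $u$} consists of a number $Y\ge0$ and a number $y_v\in[0,C_v\iota_v]$ for each rich neighbour $v$ of $u$. We define $y_v$ for the poor neighbours by dividing $Y$ among them in proportion to $t(v)$. We think of $y_v$ as the part of the offer of $v$ which $u$ declines. The \emph{size} of the choice is $\sum_{v\in N(u)}y_v$, and its \emph{residue} is $\sum_{v\in N(u)}(g_v\iota_v-1-y_v)$.

The \emph{default} choice has $Y=\max\{A_u,0\}$, and $y_v=a_v\iota_v/(1-\pi_v)$ for rich $v$. Its residue has mean $\min\{A_u,0\}$. So by (S2) and \eqref{eq:T}, the default residue is
\begin{equation}\label{eq:default}
\tO\big(\sqrt{T(u)}\big)+O\big(k^{-0.3}T(u)\big)\ \text{ if $u$ is poor},\qquad O(k^{0.7})\ \text{ if $u$ is rich}.
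\end{equation}

\step{3}{Bound the probability that a good vertex lies in a nearly isolated near-clique.}

For a good vertex $w$, let $n^w_v=|N^*(w)\cap N(v)|/d$. Let $\mathcal E_w$ be the event that $\Gamma-D$ has a vertex set $S\ni w$ such that $|S|\le(1+\eps_0)k$, $|\partial_{\Gamma-D}S|\le\eps_0k$, and $\Gamma[S]$ has minimum degree at least $k/1000$.

\begin{claim}\label{cl:event}
If it is early and $\Prb(\mathcal E_w)>0.999$, then $\sum_vn^w_vs(v)\ge\eps_0k/3000$.
\end{claim}

Let $Q$ be the set of vertices with at least $k/2000$ neighbours in $N(w)$. Any $S$ as above satisfies $|N(w)\setminus S|\le2\eps_0k$ and $|S\setminus N(w)|\le4\eps_0k$. So $S\subseteq Q$ by the minimum degree condition, and $Q\setminus D\subseteq S$ by the boundary condition. Thus $S=Q\setminus D$. A vertex avoids $D$ with probability at least $0.49$. By \eqref{eq:pair}, an edge avoids $D$ with probability at least $1/5$. Taking expectations on $\mathcal E_w$ gives $|Q|\le(1+10\eps_0)k$ and $|\partial_\Gamma Q|\le6\eps_0k$.

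Every $v\in Q$ has $n^w_v\ge1/3000$. So if the claim fails, then $\sum_{v\in Q}s(v)\le\eps_0k$. At most $\eps_0k$ edges at any vertex have been coloured, so \eqref{eq:slack} now shows that $Q$ is a block. This contradicts (T5) and proves the claim.

\step{4}{Balance the two sides of each hub.}

For a hub $w^+w^-$, let $F=2p(1-\eps_1)$ if it is early and $\mathcal E_{w^+}\cap\mathcal E_{w^-}$ fails. In all other cases let $F=2p(1+\rho_1)$.

\begin{claim}\label{cl:hub}
For each sign there are choices at all $u\in N^*(w^\pm)$, depending on $D$, such that the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The sum of the residues is the same for the two signs.
\item The sum of all the sizes, over both signs, is at least $dF$.
\item Each choice at $u$ satisfies $\E Y\le A_u$, $Y=\tO(k^{0.01})A_u$, and $\E y_v\le a_v$ for rich $v$.
\end{enumerate}
\end{claim}

Write $n^\pm_v=n^{w^\pm}_v$. We apply Lemma~\ref{lem:balance} with
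\[
I=\sum_v(n^+_v-n^-_v)(g_v\iota_v-1),\qquad a^\pm=\frac1d\sum_{u\in N^*(w^\pm)}A_u.
\]
Here $J^\pm$ is a copy of the set of rich vertices with $n_v^\pm>0$, and $n^\pm_va_v$ and $n^\pm_vC_v\iota_v$ play the roles of $a_j$ and $C_j$. Given the conclusion of the lemma, take $Y=A_u\xi^\pm/a^\pm$ and $y_v=\xi_v/n^\pm_v$. These choices satisfy (H1)--(H3), since $I=\tO(k^{0.01})$ by \eqref{eq:T} and $a^\pm=\Omega(1)$ by \eqref{eq:Au}. By symmetry, it remains to check \eqref{eq:balance} for $U\subseteq J^+$.

Let $S^\pm=\sum_{v\in P}n^\pm_vs(v)/k$, and put
\[
m_1=(1-3\gamma)S^++\sum_{v\in J^+\setminus U}n^+_va_v,\qquad
m_2=(1-3\gamma)S^-+\sum_{v\in J^-}n^-_va_v+\sum_{v\in U}n^+_va'_v.
\]
Let $m=m_1+m_2$. By \eqref{eq:Au}, the right side of \eqref{eq:balance} is at least
\[
4(\beta p+m_1-o(1))(\beta p+m_2-o(1))\ge4\beta^2p^2+3.9pm-o(1).
\]
Up to a constant, $I-C(U)$ equals $\sum_v(c^+_v-c^-_v)\iota_v$, where $c^\pm_v=n^\pm_vg_v$, except that $c^+_v=n^+_v(g_v-C_v)$ for $v\in U$. By \eqref{eq:var} and \eqref{eq:T}, its variance is at most
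\[
(1+o(1))\lambda\sum_vh(v)\big((c^+_v)^2+(c^-_v)^2\big)+o(1).
\]
The terms with $v=w^\pm$ are $o(1)$. For all other $v$, (T1) gives $n^\pm_v\le p(1-\sigma_v)+o(1)$, and we use this for one of the two factors $n_v^\pm$. By (T3), the poor vertices then contribute at most $3.1p(S^++S^-)+o(1)$. We bound the contribution of the rich vertices by \eqref{eq:rich}. Altogether the variance is at most $3.7pm+o(1)$. So it suffices to show that
\[
\E F^2\le4\beta^2p^2+0.2pm-\Omega(1).
\]
This is clear if it is not early, or if $m\ge\eps_1$. In the remaining case, note that $m\ge0.05\sum_vn^+_vs(v)/k$. So $\Prb(\mathcal E_{w^+})\le0.999$ by Claim~\ref{cl:event}. Hence $\E F^2\le4p^2(1+3\rho_1-\eps_1/1000)$, which suffices as $\rho_2\ll\eps_1$. This proves the claim.

\step{5}{Define the weighting and correct the loads.}

Consider a walk $uww'$ in $\Gamma$ with $u$ ordinary. If $ww'$ is a hub, we attach to the walk the choice at $u\in N^*(w)$ given by Claim~\ref{cl:hub}. Otherwise we attach the default choice. Let $r(u,w,w')$ be its residue, and let $r(u,w)$ be the average of this over $w'\in N(w)$. All these residues, and the corresponding sizes, are $\tO(k^{0.02})$.

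The final choice at an ordinary vertex $u$ is the average of the attached choices, first over $w'\in N(w)$ and then over $w\in N(u)$. All other vertices make the default choice. Write $(y_{uv})_v$ for the final choice at $u$, and $r_u$ for its residue. Let $y(v)=\sum_{u\in N(v)}y_{uv}$. By (H3) and \eqref{eq:apoor},
\begin{equation}\label{eq:y}
\E y_{uv}\le t(v)/d\ \text{ and }\ y_{uv}=\tO(k^{0.01})t(v)/d\ \text{ for poor }v,\qquad\E y_{uv}\le a_v\ \text{ for rich }v.
\end{equation}
Put $b_{uv}=\iota_v(g_v-y_{uv})$, and give each edge $uv$ of $\Gamma-D$ the initial weight $b_{uv}b_{vu}$. If $v\notin D$, then $0.51\le b_{uv}\le3.3$. If in addition $v$ is poor, then $b_{uv}=1\pm k^{-0.08}$.

Let $v\notin D$ be poor. Its load is
\[
d_\Gamma(v)+\sum_u(b_{uv}-1)+\sum_u(b_{vu}-1)+\sum_u(b_{uv}-1)(b_{vu}-1),
\]
with sums over $u\in N(v)$. The first sum is $d_\Gamma(v)(g_v-1)-y(v)$. The second is $r_v+\sum_{u\in D}y_{vu}=r_v+\tO(k^{-0.08})T(v)$. The third is $\tO(k^{-0.07})T(v)$, since $\sum_u|b_{vu}-1|=\tO(k^{0.01})T(v)$ by \eqref{eq:T}. Also $f(v)=O(t(v))$ unless $v$ is light. Hence the load is
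\begin{equation}\label{eq:poorload}
d-\one_W(v)-\eta^2t(v)-y(v)+r_v\pm k^{-0.05}(t(v)+T(v)).
\end{equation}
If $v\notin D$ is rich, then $\sum_{u\in D}y_{vu}=O(k^{0.8})$. So by \eqref{eq:default} its load is
\begin{equation}\label{eq:richload}
g_vd_\Gamma(v)-\sum_uy_{uv}b_{vu}+O(k^{0.8}).
\end{equation}

We now make five corrections, all on edges of $\Gamma-D$ only.

(a) Add $1/(\rho d)$ to every edge inside $W$. By (T2) and \eqref{eq:T}, this cancels the term $\one_W(v)$ in \eqref{eq:poorload}, up to an error $O(k^{-0.05})T(v)$.

(b) For every ordinary $u$ and every $w\in N(u)$, subtract $r(u,w)/d$ from $uw$. This cancels $r_u$ up to an error $\tO(k^{-0.08})$, but it also changes the load of $w$.

(c) For every edge $ww'$ with a good end $w$, add $d^{-2}\sum_{u\in N^*(w)}r(u,w,w')$ to $ww'$, once per edge. This is well defined by (H1). At a good vertex $w$, it cancels the changes which its neighbours made in (b), up to an error $\tO(k^{-0.08})$.

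(d) A vertex which is not good has received only default residues from other vertices in (b) and (c). By \eqref{eq:default}, they change its load by $\tO(k^{0.005})$. If it is ordinary, it has at least $\eta d/2$ neighbours outside $D$ which are not ordinary, and it cancels this change by altering the edges to them equally. In total, (b)--(d) change the load of a vertex which is not ordinary by $\tO(k^{0.006})$.

(e) A poor vertex which is not ordinary has $T(v)>k^{0.01}$. So by \eqref{eq:T} and \eqref{eq:default}, every poor $v\notin D$ now has load $d-\eta^2t(v)-y(v)\pm\eta^3(t(v)+T'(v))$. Split the error into two parts, bounded by $\eta^3t(v)$ and $\eta^3T'(v)$. The vertex $v$ cancels the second part by altering its edges $vu$ in proportion to $t(u)$. It alters $vu$ by at most $\eta^3t(u)/d$, so each vertex $u$ receives at most $\eta^3t(u)$ in total.

Let $x$ be the resulting weighting. The corrections change each weight by $O(\eta^3)$, and by $O(k^{-0.1})$ if both ends are poor. So all weights lie in $[1/4,11]$. They change the load of a rich vertex $v$ by $O(\eta^3\sigma_vk)$, and (T4) gives $g_vd_\Gamma(v)\le d-0.009\sigma_vd$. Therefore the gaps outside $D$ satisfy
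\begin{equation}\label{eq:gaps}
z_v=y(v)+(\eta^2\pm2\eta^3)t(v)\ \ \text{($v$ poor)},\qquad z_v\ge\sum_uy_{uv}b_{vu}+0.008\sigma_vd\ \ \text{($v$ rich)}.
\end{equation}
In particular $z_v\ge\eta^2t(v)/2$, and $z_v=0$ if $t(v)=0$.

\step{6}{Show that the weighting is feasible.}

Suppose that $S$ is a vertex set of $\Gamma-D$ with $|S|\ge3$ and $\Phi(S)<d$. By \eqref{eq:violate}, $|S|=\Omega(k)$ and $|\partial S|\le4d$. By \eqref{eq:gaps}, $\sum_{v\in S}t(v)\le2d/\eta^2$, and so $\sum_{u\in S\cap P}T'(u)=O(k^{1.002})$. Hence only $\tO(k^{0.992})$ vertices of $S$ are not ordinary, and then only $\tO(k^{0.993})$ are not good. Thus $S$ spans at least $(1-o(1))d|S|/2$ hubs. Counting paths of length two and using (T1) gives $|S|\ge(1-o(1))k$.

Let $\Sigma$ be the sum of $y_{uv}$ over all ordinary $u\in S$ and all $v\in N(u)\setminus D$. Let $F_0$ be the smallest value of $F$ among the hubs in $S$. Each attached choice has weight at least $d^{-2}$ in the final choice. So summing (H2) over the hubs in $S$ gives
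\[
\Sigma\ge(1-o(1))F_0|S|/2.
\]
Here the terms with $u\notin S$ or $v\in D$ contribute $o(|S|)$. This follows from \eqref{eq:y}, the bound $\tO(k^{0.02})$ on sizes, the bound $|\partial S|\le4d$, and the fact that an ordinary vertex has $\tO(k^{0.01})$ neighbours in $D$.

Consider a term $y_{uv}$ of $\Sigma$. If $v\in S$, then by \eqref{eq:gaps} it contributes at least $(1-o(1))y_{uv}$ to $z_v$. If $v\notin S$, then $x_{uv}\ge y_{uv}+0.01$, because $y_{uv}\le0.49g_v$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(S)\ge(1-o(1))F_0|S|/2+0.01|\partial S|.
\end{equation}
If $F_0=2p(1+\rho_1)$, then this exceeds $d$. So it is early, $F_0=2p(1-\eps_1)$, and $\mathcal E_w$ fails for some good $w\in S$. Thus $S$ violates one of the three conditions defining $\mathcal E_w$. If $|S|>(1+\eps_0)k$ or $|\partial S|>\eps_0k$, then \eqref{eq:Phi} again exceeds $d$, as $\eps_1\ll\eps_0$. Otherwise some $v\in S$ has at most $(0.001+\eps_0)k$ neighbours outside $D$. Then $z_v\ge0.9d$, of which at most $0.01d$ was counted in \eqref{eq:Phi}. Once more $\Phi(S)>d$, a contradiction.

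\step{7}{Round the weighting.}

If it is early, let $\cQ$ consist of the sets $Q\setminus D$, where $Q$ is a block with $|\partial_GQ|\le k^{1.05}$. Otherwise let $\cQ=\varnothing$. Apply Lemma~\ref{lem:round} to obtain $M$. We must still cover the marked vertices.

Let $Q$ be such a block. It has at most $k^{0.1}$ rich vertices and $\tO(1)$ vertices in $D$. Also $z_v/d=O(k^{-0.08})$ for poor $v$. So whp all but $o(k)$ vertices of $Q$ are matched inside $Q$. Apply (T3) to a poor vertex of $Q$ with $O(k^{0.05})$ neighbours outside $Q$. This shows that the poor vertices of $Q$ hold at least $0.9k$ tokens. As $t\le s+1$, at least $0.8k$ of them hold a token.

For each marked $u\in Q$ in turn, consider the paths $uvv'w'w$ in $\Gamma[Q]$ such that $vv',w'w\in M$, and $w$ is poor with $t(w)\ge1$. There are at least $k^2/2$ of them, and each is determined by $(v,w)$. Choose one uniformly at random, and replace $vv',w'w$ by $uv,v'w'$. In one such repair, any given vertex becomes uncovered, and any given edge is removed, with probability $O(1/k)$. An edge is added with probability $O(1/k)$ if it contains $u$, and $O(1/k^2)$ otherwise. By Lemma~\ref{lem:round}(iii), the repairs therefore change the probability of each edge by $O(k^{-1.2})$. They uncover a given vertex with probability $O(k^{-1.2})$, and only if it is poor and holds a token. In particular, all vertices with $t(v)=0$ are now covered.

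Set $x_{uv}=0$ if $uv$ meets $D$. If $u$ and $v$ are poor, then $\E x_{uv}=1+O(k^{-0.08})$. If only $v$ is rich, then \eqref{eq:y} gives
\[
\E x_{uv}\ge(1-\pi_v)g_v-a_v-O(\eta^3)=1-O(\eta^3).
\]
If both are rich, then $b_{uv}=\iota_v/(1-\pi_v)$, so $\E x_{uv}=1+O(\eta^3)$ by \eqref{eq:pair}. This proves (C2).

For poor vertices, (C3) follows from \eqref{eq:y} and \eqref{eq:gaps}. For rich $v$, we have $\E[y_{uv}b_{vu}]\le(1+O(k^{-0.08}))a_v$, by \eqref{eq:y} if $u$ is poor and by \eqref{eq:pair} if $u$ is rich. Since $(1-\pi_v)g_v=1+a_v$, \eqref{eq:richload} shows that the expected load of $v$ is at least $d_\Gamma(v)-O(\eta^3\sigma_vk)$. Together with (T4), this proves (C3).

Finally, consider the light vertices in a neighbourhood. Whp $O(k^{0.4})$ of them lie in $D$, by (S2). Whp $\tO(k^{0.31})$ of them are left uncovered by the rounding, by Lemma~\ref{lem:round}(ii). Whp $\tO(k^{0.31})$ are uncovered by repairs, by Freedman's inequality. With Lemma~\ref{lem:round}(iii), this shows that (C4) holds whp, and we condition on it.
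\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We colour the minimal counterexample $\cH$ fixed in Section~\ref{sec:blocks}.

\step{1}{Choose the reserved tokens and define the process.}

Put each poor vertex independently into $W_1$ with probability $\rho_1$, into $W_2$ with probability $\rho_2$, and otherwise into neither. Fix an outcome in which $W_i$ contains a proportion $\rho_i$ of the poor vertices, and of the light vertices, of every neighbourhood in $G$, up to an error of $k^{0.6}$ vertices. By \eqref{eq:slack} and Lemma~\ref{lem:block}, the empty colouring is typical.

As long as the colouring is typical, we use the matching $M\cup\cN$ of Lemma~\ref{lem:step} as the next colour class. We stop when $d=\lceil e^{-1/\gamma}k/2\rceil$. In each step $t(v)$ decreases by one precisely if $v$ is missed, so $t$ remains non-negative.

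\step{2}{Show that whp the colouring remains typical.}

Over the steps taken so far, the product of the factors $1-1/d$ is $p$. The product of the factors $1-\lambda$ is at most $q$, because the function $q(p)=p(1+\gamma\log p)$ is convex and satisfies $q'=q/p+\gamma$. The errors in (C1)--(C3) affect these bounds by factors $1+O(\eta\log k)=1+o(\tau)$. All the estimates below follow from Lemma~\ref{lem:decay}.

A path of length two is destroyed with probability at least $2(1-\eta)/d$, and a step destroys at most two such paths between given ends. This gives (T1). For poor $u$, each set $N(u)\cap W_i$ and $N(u)\cap P$ retains a proportion $p$ of its vertices, up to an error of $O(k^{0.94})$ vertices. This gives (T2).

Suppose that $v$ is not light. By (C1), $h(v)$ is at most $q$ times its initial value, plus $o(\tau qs(v))$. If $v$ is poor, then (C3) gives $t(v)\ge(1-o(\tau))ps(v)$. If $v$ is rich, then (C3) gives $d-d_\Gamma(v)\ge(1-o(\tau))\sigma_vd$. Together with \eqref{eq:slack} and $f\le h/3$, these bounds give (T4). They also give (T3) for the terms in which $v$ is not light.

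Now fix a poor vertex $u$, and let all sums run over its current light neighbours. Let $s_0$ be the initial value of $\sum s(v)$, and let $n_0$ be the initial number of terms. By (C4), each of $\sum s(v)$, $\sum h(v)$ and $\sum t(v)$ decreases by $\tO(k^{0.45})$ in one step. By (C2),
\[
\sum s(v)=ps_0\pm o(\tau(s_0+k)),\qquad\sum1=pn_0\pm o(\tau k).
\]
For a hyperedge $e\ni v$, the events $uv\in M$ and $e\in\cN$ are disjoint. So $\sum h(v)$ decays at rate at least $(1-\eta)(1/d+\lambda)$, and
\[
\sum h(v)\le3pqs_0+o(\tau q(s_0+k)).
\]
By (C2) and (C3), $\sum t(v)$ decays at rate at most $2(1+\eta)/d$. It starts at $s_0+(1-\rho_1-\rho_2)n_0\pm2k^{0.6}$. When it ceases to be early, the tokens of $W_2$ become available. The sum then rises by $(1-\eps_0)\rho_2n_0\pm o(\tau k)$, and we apply Lemma~\ref{lem:decay} afresh from that time. We have
\[
1-\rho_1-\rho_2\ge1-2\rho_2\qquad\text{and}\qquad1-\rho_1-\rho_2+\frac{\rho_2}{1-\eps_0}\ge1+2\rho_1.
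\]
So at all times $\sum t(v)\ge p^2(s_0+\beta n_0)-o(\tau(s_0+k))$. This completes the proof of (T3).

Finally, let $Q$ be a block. By (C2), $|\partial_\Gamma Q|$ decays at rate at most $12/d$. While it is early, one step decreases it by at most $k^{0.45}$ if $|\partial_GQ|\le k^{1.05}$, and by at most $2k$ in any case. So in both cases it stays above $(1-13\eps_0)|\partial_GQ|$ during this period. By Lemma~\ref{lem:block}, this gives (T5).

\step{3}{Colour the leftover graph.}

During the last $\Omega(k)$ steps we have $q=k^{-0.1}$, and hence $\lambda\ge\gamma k^{-0.9}$. By (C1), whp no hyperedge survives them. So the uncoloured edges form a graph $\Gamma$ of maximum degree at most $d$, and $d$ colours are unused.

By (T1), any two vertices have at most $2pd\le2e^{-1/\gamma}d$ common neighbours in $\Gamma$. By (T4) and since $t\ge0$, every vertex of degree $d$ lies in $P\setminus W_1$. Every vertex, rich or poor, initially had at most $(1-\rho_1)k+k^{0.6}$ neighbours in $P\setminus W_1$. By the lower bound in (C2) and Lemma~\ref{lem:decay}, whp at most $(1-\rho_1/2)d$ of them remain. Moreover, $\Gamma$ has at most $\exp(k^c)\le\exp(d^{2c})$ vertices.

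Since $\gamma\ll\rho_1$, we can apply Theorem~\ref{thm:class1} with $d$ and $\rho_1/2$ playing the roles of $k$ and $\eps$. It gives $\chi'(\Gamma)\le d$. Hence $\chi'(\cH)\le k$, a contradiction.
\end{proof}

\end{document}
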